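# Davis's theorem on manifolds with contractible faces, without obstruction theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis proved that two combinatorially equivalent smooth manifolds with contractible faces are diffeomorphic if and only if their 4-dimensional faces are. His proof is an obstruction theory with coefficients in the groups of homotopy spheres. We give a direct proof. Coning produces a smooth homeomorphism $g$, whose inverse need not be smooth. If $r$ is a generic contraction of the target, the graph of $g^{-1}\circ r$ is nevertheless a smooth manifold, and it is an h-cobordism between the two given manifolds.

## 1. Introduction

Let $P$ be a compact connected smooth $n$-manifold with corners. A *face* $F$ is the closure of a stratum $F^\circ$, and $P$ itself counts as a face. A *facet* is a face of codimension one. We call $P$ a *manifold with contractible faces* if every face of codimension $c$ lies in exactly $c$ facets and every face is contractible.

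A *combinatorial equivalence* between two such manifolds $P$ and $P'$ is an isomorphism $F\mapsto F'$ of their posets of faces, or equivalently of their nerves. A map is *face-preserving* if it takes each $F'$ to $F$.

**Theorem** (Davis [4, Theorem 4.2]). *Let $P$ and $P'$ be combinatorially equivalent manifolds with contractible faces. There is a face-preserving diffeomorphism $P'\to P$ if and only if $P$ and $P'$ have diffeomorphic 4-dimensional faces.*

The condition [4, Definition 4.1] is that corresponding 4-faces be diffeomorphic rel boundary:

> $(*)$ For each 4-face $F$, some (equivalently, every) face-preserving diffeomorphism between neighbourhoods of $\partial F'\subset F'$ and $\partial F\subset F$ agrees near $\partial F'$ with a diffeomorphism $F'\to F$.

The equivalence of "some" and "every" is built into Davis's definition. For completeness we verify it in the Appendix. A face-preserving diffeomorphism $P'\to P$ gives $(*)$ by restriction, so only the converse needs proof.

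A smooth Coxeter orbifold is determined by its underlying manifold with corners and the labels of its codimension-two faces [3, §17]. The Theorem is therefore equivalent to its orbifold form [4, Theorem 1.2].

### Previous proofs

Wiemeler [14, §5] proved the case in which the faces are discs and the face poset is that of a simple polytope. His induction follows a line shelling of the polytope. No shelling is available in general, since the nerve need not even be a sphere.

To my knowledge, the only proof of the full statement is Davis's. He builds a diffeomorphism skeleton by skeleton and meets an obstruction on each face. To handle these obstructions he:

- identifies the groups $\Gamma_k$, $\Theta_k$ and $\Theta_k^H$ of twisted spheres, homotopy spheres and homology spheres;
- proves that the obstructions form a cocycle;
- shows that any coboundary can be realized by altering the map on the previous skeleton.

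### What is new

The statement is Davis's, and the contribution here is a proof that dispenses with all three of these items. No invariant or cochain is defined, and no orientations are chosen. There are three steps.

1. Build a face-preserving smooth homeomorphism $g\colon P'\to P$, allowing critical points. This is unobstructed (§3).
2. Choose a contraction $r$ of $P$ transverse to $g$. Then
$$W=\{(x,t,y): r(x,t)=g(y)\}$$
is a smooth manifold homeomorphic to $P\times[0,1]$, with ends $P'$ and $P$ (§4).
3. Apply the h-cobordism theorem to the faces of $W$ (§5).

The h-cobordism theorem and the low-dimensional facts in §2 also underlie Davis's proof. Some input of this depth is unavoidable. Applied to a simplex and its connected sum with a homotopy sphere, the Theorem implies the Poincaré conjecture in every dimension other than 4.

Several ingredients are old. Coning with a flat function is folklore. Passing from a homology sphere to a homotopy sphere by handles of low index goes back to Kervaire [6]. Smooth homeomorphisms were studied by Scharlemann and Siebenmann [10]. Step 2 resembles the pull-back of smooth structures in [7, Essay IV], but here the smoothness of $g$ lets Sard's theorem take the place of the product structure theorem.

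## 2. Standard tools

Write $I=[0,1]$. Besides parametric transversality, isotopy extension and uniqueness of collars [5], we use the following results.

**(T1) The h-cobordism theorem** [12], [8]. Let $Z$ be a compact contractible manifold of dimension at least 6 which is a cobordism between contractible manifolds $C_0$ and $C_1$. Any product structure given near its side $\partial C_0\times I$ agrees near the side with a diffeomorphism $C_0\times I\to Z$. We also use two standard consequences of the h-cobordism theorem.

- **(a)** A compact contractible manifold of dimension at least 6 with simply connected boundary is diffeomorphic to a disc [8, §9].
- **(b)** Let $C,C'$ be compact contractible $k$-manifolds with $k\ge5$, and let $f\colon\partial C'\to\partial C$ be a diffeomorphism. If $C'\cup_f C$ is diffeomorphic to $S^k$, then $f$ extends to a diffeomorphism $C'\to C$. (Take $Z=D^{k+1}$.)

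**(T2) Handle trading** [13, Theorem 3]. Let $V$ be a compact connected cobordism of dimension $k\ge6$ between closed manifolds, and suppose the inclusion of one end is a homotopy equivalence. Then $V$ is built on that end with handles of index at least $k-3$. Dually, it is built on the other end with handles of index at most 3.

**(T3) Low dimensions.**

- A compact contractible manifold of dimension at most 3 is diffeomorphic to a disc (Perelman; see [9]).
- For $j\le3$, every compactly supported diffeomorphism of $\mathbb R^j$ is isotopic to the identity with compact support. Hence every diffeomorphism of $S^j$ extends over $D^{j+1}$ (Smale [11], Cerf [2]).
- Every smooth homotopy 5-sphere is diffeomorphic to $S^5$ (Kervaire–Milnor, Smale; see [8, §9]).

**Collars.** The facets $H$ of $P$ have collars $H\times[0,\varepsilon)$, with coordinates $x_H$, such that the collar vector fields $\partial_H$ commute and $\partial_Hx_K=\delta_{HK}$ [1, Proposition 1.2]. Thus a face $F$ of codimension $c$ has a neighbourhood $F\times[0,\varepsilon)^c$, and each face inherits such collars for its own facets. Fix these structures on $P$ and $P'$. We decrease $\varepsilon$ when necessary.

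**Cores.** We round the corners of a face $F$ as follows. Let $x_i$ be the collar coordinates of its facets. Choose a smooth function $\lambda$ with $\lambda(0)=0$, with $\lambda'>0$ on $[0,\varepsilon/2)$, and with $\lambda=1$ on $[\varepsilon/2,\infty)$. Put
$$\rho=\prod_i\lambda(x_i),\qquad \eta=\sum_i\lambda'(x_i)\,\partial_i ,$$
where each factor is 1, and each summand is 0, outside its collar. Then $\eta\rho>0$ wherever $0<\rho<1$.

The *core* $C=\{\rho\ge\frac12\}$ is a compact smooth manifold with boundary. The flow of $\eta$ gives a bicollar of $\partial C$ and a deformation retraction of $F$ onto $C$, so $C$ is contractible. For small $\varepsilon$, the complement of $C$ lies in any prescribed neighbourhood of $\partial F$.

## 3. A smooth homeomorphism

Call a subset of a $k$-manifold *thin* if it is covered by the images of countably many smooth maps from manifolds of dimension at most $k-6$. A generic map from a manifold of dimension at most 5 misses a given thin set.

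An *almost diffeomorphism* is a smooth homeomorphism whose set of critical values is thin. In dimensions at most 5 it is simply a diffeomorphism.

**Lemma 1.** *Let $C,C'$ be compact contractible $k$-manifolds with collared boundaries, $k\ge5$. Every almost diffeomorphism $f\colon\partial C'\to\partial C$ extends to an almost diffeomorphism $C'\to C$ equal to $f\times\mathrm{id}$ near the boundary.*

*Proof.* By uniqueness of collars, a map that is a product near the boundary for some collars can be made a product for any prescribed collars. In particular, such maps can be glued.

If $k=5$, then $f$ is a diffeomorphism and $C'\cup_fC$ is a homotopy 5-sphere, so (T3) and (T1b) apply. Assume now that $k\ge6$.

*The case of discs.* Let $C=C'=D^k$. Choose a smooth $\mu\colon I\to I$ that vanishes to infinite order at 0, has $\mu'>0$ elsewhere, and is the identity near 1. Extend $f$ by
$$u\longmapsto\mu(|u|)\,f(u/|u|),\qquad 0\longmapsto0 .$$
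This homeomorphism is smooth at 0, because the derivatives of order $j$ of $f(u/|u|)$ are $O(|u|^{-j})$. Its critical values are the origin and the cone on the critical values of $f$. They form a thin set since $k\ge6$.

*The general case.* Write $C=V\cup D$, where $D$ is a disc in the interior and $V=C\setminus\operatorname{int}D$. Then $V$ is simply connected and $H_*(V,\partial D)=H_*(C,D)=0$. By (T2), $V$ is obtained from $\partial C\times I$ by attaching handles of index at most 3.

The attaching spheres have dimension at most 2. By general position we may arrange, one handle at a time, that the handles miss $O\times I$, where $O\subset\partial C$ is an open neighbourhood of the compact thin set $S$ of critical values of $f$.

Attach the same handles to $\partial C'\times I$ by means of $f^{-1}$, and call the result $V'$. Explicitly, $V'$ is obtained by gluing $f^{-1}(O)\times I$ to $V\setminus(S\times I)$ by $f\times\mathrm{id}$, which is a diffeomorphism over $(O\setminus S)\times I$. The natural map $V'\to V$ is an almost diffeomorphism extending $f$. It is a product near the boundary, because a collar of $\partial V$ that follows the $I$-coordinate near $S\times\partial I$ pulls back to a smooth collar of $\partial V'$.

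Put $B=C'\cup_{\partial C'}V'$. It is simply connected by van Kampen's theorem, and
$$H_*(B,C')\cong H_*(V,\partial C)\cong H^{k-*}(V,\partial D)=0 .$$
So $B$ is contractible. Its boundary is homeomorphic to $\partial D$, so $B$ is a disc by (T1a).

Cap off $V'$ with a second copy of $B$ to form $C''=V'\cup_{\partial B}B$. By the case of discs, $V'\to V$ extends to an almost diffeomorphism $C''\to V\cup D=C$. In particular $C''$ is contractible. Finally, $C'\cup_{\partial C'}C''$ is the double of the disc $B$, hence a standard sphere. By (T1b), the identity of $\partial C'$ extends to a diffeomorphism $C'\to C''$. The composite $C'\to C''\to C$ is the required extension. ∎

From now on assume $(*)$.

**Lemma 2.** *There is a face-preserving homeomorphism $g\colon P'\to P$ such that, for every face $F$:*

1. *the restriction $g_F\colon F'\to F$ is an almost diffeomorphism;*
2. *for each facet $G$ of $F$, we have $g_F=g_G\times\mathrm{id}$ near $G'$.*

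*Proof.* We define $g_F$ by induction on $k=\dim F$, starting with the vertices. On the collar of each facet $G'$ of $F'$, use the formula in (2). These formulas agree on overlaps, by (2) for the facets themselves. They define an almost diffeomorphism between neighbourhoods of $\partial F'$ and $\partial F$ which preserves the collar coordinates and vector fields.

This map therefore preserves $\rho$ and commutes with the flow of $\eta$. So it restricts to a smooth homeomorphism $f\colon\partial C'\to\partial C$ between the boundaries of the cores, and it equals $f\times\mathrm{id}$ in their bicollars.

At each point of $\partial C$ some $\partial_i\rho$ is positive. There the projection of $\partial C$ along $\partial_i$ to the corresponding facet $G$ is a local diffeomorphism, and likewise in $F'$. These projections identify $f$ locally with $g_G$. Hence $f$ is an almost diffeomorphism.

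It remains to extend over the rest of $F'$. If $k\le3$, the cores are discs and $f$ extends by (T3). If $k=4$, use $(*)$. If $k\ge5$, use Lemma 1. ∎

## 4. The cobordism

Let $\hat P$ be the manifold without boundary obtained from $P$ by letting all collar coordinates range over $(-\infty,\varepsilon)$. It is contractible, and it is covered by the open sets $F^\circ\times(-\infty,\varepsilon)^{c}$, where $c=\operatorname{codim}F$. Define $\hat P'$ in the same way.

By Lemma 2, the formulas $g_F\times\mathrm{id}$ extend $g$ to an almost diffeomorphism $g\colon\hat P'\to\hat P$. Let $S$ be its set of critical values. The same formulas show that
$$\text{every stratum }F^\circ\text{ is transverse to }g,\qquad F\cap S=\emptyset\ \text{ if }\dim F\le4. \tag{4.1}$$
Fix a vertex $v$ of $P$. It is a regular value of $g$.

**Lemma 3.** *There is a smooth map $r\colon P\times I\to\hat P$, with $r(x,0)=x$ and $r(x,1)=v$, such that:*

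1. *the restriction of $r$ to each stratum of $P\times I$ is transverse to $g$;*
2. *$r(F\times I)$ misses $S$ whenever $\dim F\le4$.*

*Proof.* Since $\hat P$ is contractible, there is a smooth homotopy $r_0$ with the required ends. Both conditions hold at $t=0$ and $t=1$, by (4.1).

Choose compactly supported vector fields $\xi_1,\dots,\xi_N$ on $\hat P$ that span the tangent space at every point of the image of $r_0$. For $s\in\mathbb R^N$, let $\Phi_s$ be the time-one flow of $\sum s_j\xi_j$, and put
$$r_s(x,t)=\Phi_{t(1-t)s}\bigl(r_0(x,t)\bigr).$$
The ends are unchanged. For $s$ in a fixed small ball about 0 and $0<t<1$, this expression is a submersion in $s$.

By parametric transversality, for almost every such $s$ the restriction of $r_s$ to each $F^\circ\times(0,1)$ is transverse to $g$ and to each of the countably many maps whose images cover $S$. This gives (1). It also gives (2), because $5+(n-6)<n$. ∎

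Define
$$W=\{(x,t,y)\in P\times I\times\hat P' : r(x,t)=g(y)\},\qquad \pi(x,t,y)=(x,t).$$
Write $W_F=\pi^{-1}(F\times I)$ and $W_F^\circ=\pi^{-1}(F^\circ\times I)$. The *ends* of $W$ are $E_i=\pi^{-1}(P\times\{i\})$ for $i=0,1$.

**(W1)** *$W$ is a smooth manifold with corners, whose boundary defining functions are pulled back from $P\times I$.*

In a chart of $\hat P$, the set $W$ is given by the $n$ equations $r(x,t)-g(y)=0$. By Lemma 3(1), their differentials remain independent on the stratum through the given point. So these $n$ functions, together with the boundary defining functions of $P\times I$ that vanish at the point, form part of a coordinate system.

**(W2)** *$\pi\colon W\to P\times I$ is a homeomorphism.*

Indeed, $W$ is the graph of the continuous map $g^{-1}\circ r$.

**(W3)** *If $\dim F\le4$, then $\pi\colon W_F\to F\times I$ is a diffeomorphism.*

By Lemma 3(2), $g^{-1}\circ r$ is smooth on $F\times I$.

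**(W4)** *There are diffeomorphisms $E_0\cong P'$ and $E_1\cong P$ taking the two ends of each $W_F$ to $F'$ and $F$.*

This is because
$$E_0=\{(g(y),0,y):y\in P'\},\qquad E_1=P\times\{1\}\times\{g^{-1}(v)\},$$
and $g$ is smooth.

## 5. Proof of the Theorem

It remains to apply the h-cobordism theorem to the faces of $W$.

A *height function* is a smooth map $\tau\colon W\to I$ such that $\tau^{-1}(i)=E_i$ and $d\tau\ne0$ along $E_i$, for $i=0,1$. These conditions are preserved under patching by partitions of unity. Call $\tau$ *regular over $F$* if its restriction to $W_F^\circ$ has no critical points.

If $\tau$ is regular over $F$, then near any point of $W_F^\circ$ the functions $\tau$ and $x_H$, for the facets $H\supseteq F$, form part of a coordinate system. So near that point there is a vector field $\xi$ such that
$$\xi\tau=1\quad\text{and}\quad \xi\text{ is tangent to every }W_G. \tag{5.1}$$
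These conditions are also preserved by partitions of unity.

We construct a height function that is regular over every face. Start with $\tau=t$. It is a height function by (W1), and it is regular over all faces of dimension at most 4 by (W3). Treat the remaining faces one at a time, in order of increasing dimension.

Let $F$ be the next face. Then $\dim F\ge5$, and $\tau$ is regular over all proper faces of $F$. Choose $\xi$ satisfying (5.1) near the side $\pi^{-1}(\partial F\times I)$ of $W_F$. Trajectories in this compact side stay in it and run from $E_0$ to $E_1$ in unit time. Nearby trajectories therefore also run from $E_0$ to $E_1$. The flow thus identifies a neighbourhood of the side in $W_F$ with $U\times I$, where $U$ is a neighbourhood of $\partial F'$ in $F'$ and $\tau$ is the second coordinate.

Choose a core $C'$ of $F'$ with $F'\setminus\operatorname{int}C'\subset U$, and put
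$$Z=W_F\setminus\bigl((F'\setminus C')\times I\bigr).$$
Then $Z$ and its two ends are deformation retracts of $W_F$ and its two ends. All three are contractible by (W2). Since $\dim Z\ge6$, (T1) extends the product structure near the side of $Z$ over all of $Z$. The resulting $I$-coordinate $\tau_F$ on $W_F$ has no critical points, and it equals $\tau$ outside a compact set $K\subset W_F^\circ$.

Near each point of $K$, the manifold $W$ is the product of an open subset of $W_F^\circ$ with a corner $[0,\varepsilon)^c$. Extend $\tau_F$ to these neighbourhoods by projection, and patch the extensions with $\tau|_{W\setminus K}$. The result is a height function that restricts to $\tau_F$ on $W_F$. It is unchanged over the faces already treated, since none of them meets $F^\circ$. This completes the induction.

Now $\tau$ is regular over every face, so there is a vector field satisfying (5.1) on all of $W$. Its time-one flow is a diffeomorphism $E_0\to E_1$ that carries each $E_0\cap W_F$ to $E_1\cap W_F$. By (W4), this is a face-preserving diffeomorphism $P'\to P$. ∎

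## Appendix. Condition $(*)$ is independent of choices

Two face-preserving identifications near the boundary of a 4-face $F$ differ by a face-preserving diffeomorphism $h$ between neighbourhoods of $\partial F$ in $F$. It suffices to make $h$ the identity near $\partial F$ by composing it with face-preserving diffeomorphisms of $F$.

Treat the proper faces $G$ of $F$ in order of increasing dimension $j\le3$. Suppose $h$ is the identity near the faces already treated, which cover $\partial G$. By (T3), the interior of a large core of $G$ can be identified with $\mathbb R^j$. Then $h$ is the identity near $G\setminus K$ for some compact $K\subset\mathbb R^j$.

By (T3) again, $h|_G$ is isotopic to the identity with compact support in $\mathbb R^j$. Extend this isotopy to $F$ using the collars and a cutoff. After composing with the resulting diffeomorphism and enlarging $K$, we may assume $h|_G=\mathrm{id}$.

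In the chart $\mathbb R^j\times[0,\varepsilon)^{4-j}$, put $h_s=(1-s)\,\mathrm{id}+s\,h$. These maps fix $G$ pointwise and preserve faces. Along $G$ their derivatives are triangular with positive diagonal entries. They therefore form an isotopy of embeddings of a neighbourhood of $G$, stationary near $G\setminus K$.

The velocity field of this isotopy is tangent to all faces. Cut it off outside a small neighbourhood of $K$ and integrate. This gives a face-preserving diffeomorphism of $F$ that equals $h$ near $G$ and is the identity near the faces already treated. Composing $h$ with its inverse completes the inductive step. ∎

## References

1. P. Albin and R. Melrose, *Resolution of smooth group actions*, Contemp. Math. 535 (2011), 1–26; arXiv:1012.5765.
2. J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois* $(\Gamma_4=0)$, Lecture Notes in Math. 53, Springer, 1968.
3. M. W. Davis, *Groups generated by reflections and aspherical manifolds not covered by Euclidean space*, Ann. of Math. 117 (1983), 293–324.
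4. M. W. Davis, *When are two Coxeter orbifolds diffeomorphic?*, Michigan Math. J. 63 (2014), 401–421; arXiv:1306.6046. Numbering follows the arXiv version.
5. M. W. Hirsch, *Differential Topology*, Graduate Texts in Math. 33, Springer, 1976.
6. M. Kervaire, *Smooth homology spheres and their fundamental groups*, Trans. Amer. Math. Soc. 144 (1969), 67–72.
7. R. Kirby and L. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.
8. J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton Univ. Press, 1965.
9. J. Morgan and G. Tian, *Ricci Flow and the Poincaré Conjecture*, Clay Math. Monographs 3, Amer. Math. Soc., 2007.
10. M. Scharlemann and L. Siebenmann, *The Hauptvermutung for $C^\infty$ homeomorphisms II. A proof valid for open 4-manifolds*, Compositio Math. 29 (1974), 253–264.
11. S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959), 621–626.
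12. S. Smale, *On the structure of manifolds*, Amer. J. Math. 84 (1962), 387–399.
13. C. T. C. Wall, *Geometrical connectivity I*, J. London Math. Soc. (2) 3 (1971), 597–604.
14. M. Wiemeler, *Exotic torus manifolds and equivariant smooth structures on quasitoric manifolds*, Math. Z. 273 (2013), 1063–1084; arXiv:1110.1168.
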